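# The Query Complexity of Approximate Subgraph Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many queries are needed to estimate the number of copies of a fixed connected pattern $H$ in a large graph, without random edge samples. We consider the standard model and the full neighborhood model. For every $H$ and in both models, we give an algorithm whose cost is determined by explicit linear programs. At constant accuracy, we prove lower bounds that match up to constant factors for all values of the parameters. The lower bounds hold for vertex-colored copies of every connected $H$. They hold for ordinary copies when $H$ is a core on at least three vertices, and hence for almost all patterns. Both algorithms use a random walk with uniform restarts, and neither needs a mixing assumption.

## 1. Introduction

### 1.1 The problem

Fix a connected graph $H$ on $[k]$, with $k\ge2$. All implicit constants may depend on $H$. The input is a simple graph $G=(V,E)$ on a known set of $n$ vertices. We are given an integer $1\le m\le n^2$ with $\sum_v d(v)\le m$, where $d(v)$ is the degree of $v$. There are two access models.

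* In the **standard model**, a query returns a degree, the $i$-th neighbor of a vertex, or whether two vertices are adjacent.
* In the **full neighborhood model**, a query returns all neighbors of a vertex.

A homomorphism is a tuple $c\in V^k$ with $c_ic_j\in E$ for all $ij\in E(H)$. We count a set $\mathcal C$ of homomorphisms and write $t=|\mathcal C|$.

* For **ordinary copies**, $\mathcal C$ consists of the injective homomorphisms. The number of subgraphs isomorphic to $H$ is $t/|\mathrm{Aut}(H)|$.
* For **colored copies**, a coloring $V\to\{0,1,\dots,k\}$ is known, and $c_i$ must have color $i$.

Given $T>0$ and $\varepsilon\in(0,1/2)$, the task is to output $Z$ such that
$$|Z-t|\le\varepsilon\max\{t,T\}$$
with probability at least $2/3$. This is a $(1\pm\varepsilon)$-approximation whenever $t\ge T$. Section 6.3 treats unknown $T$ and $m$.

### 1.2 Previous results

Below, $O^*$ hides factors polynomial in $\log n$ and $1/\varepsilon$.

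**Standard model.** Nearly tight bounds are known for edges [9, 12], stars [13], triangles [5] and cliques [7]. The most general of these results is due to Eden, Levi, Ron and Rubinfeld [4]. They obtain
$$O^*\big(n/T^{1/k}+m^{k/2}/T\big)\tag{1}$$
for every *Hamiltonian* $H$. This was known to be tight for cliques and odd cycles.

If uniformly random edges are also available, Assadi, Kapralov and Khanna [2] count any $H$ with $O^*(\min\{m,s\})$ queries. Here $s=m^{\rho(H)}/T$, and $\rho$ is the fractional edge cover number. They prove optimality for an edge-colored version. Simulating their edge samples [6, 18] costs $O^*(s+n\sqrt{s/m})$ queries in the standard model.

The authors of [4] ask whether the results for arbitrary patterns can be brought to the standard model "with only the necessary overhead". They answer this for Hamiltonian patterns.

**Full neighborhood model.** Tětek and Thorup [18] give nearly tight bounds for edges and triangles. Their triangle bound is $O^*(\min\{n,\ n/T^{1/3}+\sqrt{nm/T}\})$. Klusowski and Wu [16] analyze nonadaptive neighborhood sampling in terms of the maximum degree. To our knowledge, no tight bound in terms of $n,m,T$ was known even for $K_4$.

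### 1.3 New results

For $S\subseteq[k]$ and real $q\ge1$, call an edge of $H$ *crossing* if it has exactly one endpoint in $S$. Let $L_S(q)$ be the maximum of $\prod_i x_i$ over real $x_1,\dots,x_k\ge1$ subject to
$$
x_i\le\begin{cases}n/q&i\in S,\\ n&i\notin S,\end{cases}
\qquad\quad
x_ix_j\le\begin{cases}m/q&ij\in E(H)\text{ crossing},\\ m&ij\in E(H)\text{ not crossing}.\end{cases}
$$
Put $L_S(q)=0$ if this is infeasible. After taking logarithms it is a linear program of constant size, and $L_S(q)$ is nonincreasing in $q$.

All sets $S$ give the same value $A=L_S(1)$. This is the classical upper bound on the number of copies [11, 15], and $t\le A\le m^{\rho(H)}$. For $0<T\le A$ define
$$
F(T)=F(n,m,T)=\max\{q\ge1:\ L_S(q)\ge T\text{ for some }S\text{ containing an edge of }H\}.
$$
Here $S$ *contains* an edge if it contains both endpoints. Note that $1\le F(T)\le n$.

**Theorem 1 (algorithms).** For every connected $H$ and all $n,m$ and $0<T\le A$, ordinary and colored copies can be counted using, in expectation,

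1. $\varepsilon^{-O(1)}F(T)$ queries in the full neighborhood model;
2. $\varepsilon^{-O(1)}\big(F(T)+\min\{m,A/T\}\big)$ queries and $\varepsilon^{-O(1)}\big(F(T)+A/T\big)$ time in the standard model.

Both estimators are unbiased. The second also applies to induced copies.

**Theorem 2 (lower bounds).** For every connected $H$ and all $n,m$ and $0<T\le A$, distinguishing no colored copies from at least $T$ colored copies, in graphs with $O(n)$ vertices and $O(m)$ edges, requires

1. $\Omega(F(T))$ queries in the full neighborhood model;
2. $\Omega\big(F(T)+\min\{m,A/T\}\big)$ queries in the standard model.

The same bounds hold for ordinary copies and for induced copies if $k\ge3$ and $H$ is a *core*, meaning that every homomorphism $H\to H$ is an automorphism.

Almost all graphs are cores [14]. By Lemma 4, multiplying $n$ and $m$ by constants changes these bounds only by constants. So at constant accuracy, for colored patterns and for these cores, the two query complexities are
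$$
\boxed{\,Q_{\rm full}=\Theta(F(T)),\qquad Q_{\rm standard}=\Theta\big(F(T)+\min\{m,A/T\}\big).\,}
$$
Thus $F$ is the overhead that [4] asks for, and it is also the complexity in the model of [18]. Here are some explicit cases.

**Corollary 3.** Let $\varepsilon$ be constant and $1\le T\le A$.

**(a)** If $H$ has a connected regular spanning subgraph, then $O(n/T^{1/k}+\min\{m,m^{k/2}/T\})$ standard queries suffice. This is tight for colored copies and for cores with $k\ge3$.

**(b)** For $k\ge4$, the full neighborhood complexity of counting $k$-cliques is
$$\Theta\left(\frac n{T^{1/k}}+\min\left\{n,\ \frac{m^{k/4}}{\sqrt T},\ \frac m{T^{1/(k-2)}}\right\}\right).$$

**(c)** For ordinary copies of the four-vertex path, with $m=n$ and $n\le T\le n^2$, the complexity is $\Theta(n^{3/2}/\sqrt T)$ in both models.

Part (a) covers all Hamiltonian patterns and all connected regular patterns. For the Petersen graph with $m=n$ and $T=n^{4.5}$ it gives $\Theta(n^{0.55})$, whereas simulating edge samples gives $O^*(n^{0.75})$.

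Part (c) shows that the natural extension $n/T^{1/k}+m^{\rho(H)}/T$ of (1) is false. At $T=n^{3/2}$ it predicts $n^{5/8}$, and the truth is $n^{3/4}$.

We do not optimize the dependence on $\varepsilon$. We also do not claim optimality for ordinary copies of every non-core. For stars, better bounds are known in some ranges [4, 13].

### 1.4 Method and credit

Both algorithms weight each vertex by the number of visits it receives from a random walk with restarts. The walk is that of Avrachenkov, Ribeiro and Towsley [3]. The analysis has three steps.

1. We attach a rate $p(v)$ to each vertex, using the classical duality between flows and potentials in electrical networks. A flow shows that the walk has no more variance than independent sampling at these rates, up to lower-order terms. A potential explains why the rate is not higher.
2. We assign to each copy an *anchor*: the set of its vertices that is most overloaded relative to these rates. Outside the anchor, the weights concentrate. The choice of anchor resembles the passage to a spread link in work on sunflowers [1].
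3. For a copy with a nonempty anchor, a gap in the potentials defines a cut $S$ of $H$. An entropy argument in the style of [11] bounds the number of such copies by $L_S$.

The rates, potentials and anchors occur only in the analysis. Our full neighborhood estimator uses negative weights to cancel correlations, an idea that appears in [16]. The lower bounds generalize the section construction of [18] and the edge-switching constructions of [2, 8].

## 2. Scaling properties

**Lemma 4.** Let $0<T\le A$, $0<\delta\le1$ and $C\ge1$.

**(a)** $F(\delta T)\le\delta^{-O(1)}F(T)$.

**(b)** $F(Cn,Cm,T)\le C\,F(n,m,T/C^k)$ and $A(Cn,Cm)\le C^kA(n,m)$.

**(c)** If $S\neq\emptyset$ is independent in $H$, then $L_S(q)\le A/q$, and $L_S(q)=0$ for $q>m$.

*Proof.* (a) The dual polyhedron of the logarithmic program depends only on $H$. Minimizing over its vertices gives $L_S(q)=\min_y C_yq^{-\sigma_y}$ whenever the program is feasible. The exponents $\sigma_y\ge0$ lie in a finite set depending only on $H$, and each $C_y\ge L_S(1)=A$.

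Let $\sigma>0$ be a lower bound on the positive exponents. If $0<L_S(q)<A$, the minimizing term has a positive exponent, so $L_S(Kq)\le K^{-\sigma}L_S(q)$ for all $K\ge1$. This also holds if $L_S(q)=0$. Apply it with $q>F(T)$ and $K=\delta^{-1/\sigma}$ to every $S$ containing an edge.

(b) If $x$ is feasible for parameters $(Cn,Cm,Cq)$ with $q\ge1$, then $x_i'=\max\{1,x_i/C\}$ is feasible for $(n,m,q)$. Together with $F\ge1$, this gives the first claim. The same substitution with $S=\emptyset$ gives the second.

(c) Multiplying $x_i$ by $q$ for every $i\in S$ gives a feasible point for $A$. A crossing edge exists, and it forces $m/q\ge1$. ∎

## 3. The walk and the vertex rates

### 3.1 The walk

Put $\alpha=m/n$ and $w(v)=d(v)+\alpha$. A **walk** starts at a uniformly random vertex. At $v$ it stops with probability $\alpha/w(v)$, and otherwise moves to a uniformly random neighbor. Let $\nu(v)$ be its number of visits to $v$.

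Let $M$ be the Laplacian of $G$ plus $\alpha I$, and let $\Gamma=M^{-1}$. For $f,y\in\mathbb R^V$ write
$$
D(f)=f^{\mathsf T}Mf=\sum_{uv\in E}(f(u)-f(v))^2+\alpha\sum_vf(v)^2,
\qquad \|y\|^2=y^{\mathsf T}\Gamma y .
$$
We also write $\|\cdot\|$ for the induced Hilbert norm on tensor powers.

With $W=\operatorname{diag}(w)$, the substochastic transition matrix is $P=I-W^{-1}M$. Hence $\sum_{j\ge0}P^j=\Gamma W$. So a walk from $u$ visits $v$ an expected $\Gamma(u,v)w(v)$ times. Since $\Gamma\mathbf 1=\mathbf 1/\alpha$, we get
$$
\mathbb E\,\nu(v)=\frac{w(v)}m,\qquad
\mathbb E[\nu(u)\nu(v)]\le\frac{2w(u)w(v)}m\,\Gamma(u,v).
$$
For the inequality, split pairs of visits according to which comes first, and apply the Markov property. A walk has expected length $\sum_vw(v)/m\le2$.

A **pool** is the list, with multiplicities, of all visits made by $r$ independent walks. We build $k$ independent pools, at an expected cost of $O(r)$ queries in either model. Let $\nu_i(v)$ be the multiplicity of $v$ in pool $i$. Define
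$$
\ell_i(v)=\frac{m\,\nu_i(v)}{r\,w(v)},\qquad
\ell_B(c)=\prod_{i\in B}\ell_i(c_i)\quad(B\subseteq[k]).
$$
Then
$$
\mathbb E\,\ell_i(v)=1,\qquad
\mathbb E[\ell_i(u)\ell_i(v)]\le1+\frac{2m}r\,\Gamma(u,v).\tag{2}
$$

In Sections 3–6, the parameters $q\ge1$ and $\delta\in(0,1)$ determine
$$
\kappa=4k^3,\qquad \gamma=\frac n{\kappa q},\qquad \theta=\frac m{\kappa q},\qquad
r=\left\lceil\frac{24k\kappa q}{\delta^2}\right\rceil .
$$
Note that $\theta/\gamma=\alpha$.

### 3.2 The rates

Let $e_v$ be the unit vector at $v$, and let $N(v)$ be the neighborhood of $v$.

**Lemma 5.** For each $v\in V$ there are a number $p(v)\ge1/\gamma$, a function $\varphi_v\in\mathbb R^V$ and a decomposition $e_v=\mu_v+b_v$ with the following properties.

**(a)** $D(\varphi_v)\le\theta$, and at most $4\theta p(v)$ neighbors $u$ of $v$ have $\varphi_v(u)\le1/2$.

**(b)** $\|\mu_v\|^2\le1/\theta$.

**(c)** For all real numbers $(z_v)$,
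$$\Big\|\sum_vz_vb_v\Big\|^2\le\frac2\theta\sum_v\frac{z_v^2}{p(v)}.$$

*Proof.* For $p>0$ let
$$
K_v(p)=\min_f\Big[D(f)+\frac1p\sum_{u\in N(v)}(1-f(u))^2\Big].
$$
This is continuous in $p$, and taking $f=0$ shows $K_v(p)\le d(v)/p$.

If $K_v(1/\gamma)\le\theta$, say that $v$ has *type 1* and put $p(v)=1/\gamma$. Otherwise $v$ has *type 2*, and we choose $p(v)>1/\gamma$ with $K_v(p(v))=\theta$. In both cases let $\varphi_v$ be the minimizer at $p(v)$. Then (a) is immediate.

For type 1, put $\mu_v=0$. For type 2, put
$$\mu_v(u)=\frac{1-\varphi_v(u)}{\theta p(v)}\quad(u\in N(v)),$$
and $\mu_v(u)=0$ elsewhere. In both cases $b_v=e_v-\mu_v$.

For type 2, the optimality condition for $\varphi_v$ is $M\varphi_v=\theta\mu_v$. So the two terms of $K_v(p(v))$ are
$$
D(\varphi_v)=\theta^2\|\mu_v\|^2=\theta\sum_u\mu_v(u)\varphi_v(u)
$$
and
$$
\frac1{p(v)}\sum_{u\in N(v)}(1-\varphi_v(u))^2=\theta^2p(v)\sum_u\mu_v(u)^2=\theta\sum_u\mu_v(u)(1-\varphi_v(u)).
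$$
They are nonnegative and sum to $\theta$. This proves (b). It also gives $\sum_u\mu_v(u)=1$ and $\theta p(v)\sum_u\mu_v(u)^2\le1$.

For (c), let $f\in\mathbb R^V$. If $v$ has type 1, then $\theta p(v)(b_v^{\mathsf T}f)^2=\alpha f(v)^2$. If $v$ has type 2, then $b_v^{\mathsf T}f=\sum_u\mu_v(u)(f(v)-f(u))$, and Cauchy–Schwarz gives
$$\theta p(v)(b_v^{\mathsf T}f)^2\le\sum_{u\in N(v)}(f(v)-f(u))^2.$$
Summing over $v$ yields $\sum_v\theta p(v)(b_v^{\mathsf T}f)^2\le2D(f)$.

Now take $y=\sum_vz_vb_v$ and $f=\Gamma y$, so that $D(f)=y^{\mathsf T}f=\|y\|^2$. By Cauchy–Schwarz,
$$
\|y\|^2=\sum_vz_v\,b_v^{\mathsf T}f\le\Big(\sum_v\frac{z_v^2}{\theta p(v)}\Big)^{1/2}\sqrt2\,\|y\|.\qquad∎
$$

## 4. Anchors and the counting lemma

In this section and the next, $\mathcal C$ may be any set of homomorphisms. For $Y\subseteq[k]$, let $c_Y$ be the restriction of $c$ to $Y$, and put
$$
p(c_Y)=\prod_{i\in Y}p(c_i),\qquad t(c_Y)=|\{c'\in\mathcal C:c'_Y=c_Y\}|.
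$$
The **anchor** of $c\in\mathcal C$ is a set $R\subseteq[k]$, possibly empty, that maximizes $t(c_R)/p(c_R)$. Ties are broken arbitrarily. Let $\mathcal C_R$ be the set of copies with anchor $R$. By maximality, every $c\in\mathcal C_R$ satisfies
$$
t(c_{R\cup Y})\le t(c_R)\,p(c_Y)\qquad\text{if }Y\cap R=\emptyset,\tag{3}
$$
$$
p(c_{R\setminus Y})\le t(c_R)/t(c_Y)\qquad\text{if }Y\subseteq R.\tag{4}
$$

**Lemma 6 (counting lemma).** If $R\ne\emptyset$, then $|\mathcal C_R|\le\sum_{S\supseteq R}L_S(q)$.

*Proof.* **Step 1: a cut for each copy.** For $c\in\mathcal C_R$, let $\varphi=\max_{i\in R}|\varphi_{c_i}|$, taken pointwise. This function depends only on $c_R$. Comparing term by term gives
$$D(\varphi)\le\sum_{i\in R}D(\varphi_{c_i})\le k\theta.$$

There are at most $k-1$ values $\varphi(c_j)$ with $j\notin R$. So for some $l\in[k]$, none of them lies in the open interval $\big(\frac{l-1}{2k},\frac l{2k}\big)$. Take the least such $l$ and define
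$$S(c)=R\cup\{j\notin R:\varphi(c_j)\ge l/(2k)\}.$$

Fix $S\supseteq R$ and let $\mathcal D=\{c\in\mathcal C_R:S(c)=S\}$. It suffices to prove $|\mathcal D|\le L_S(q)$, and we may assume $\mathcal D\ne\emptyset$. The copies in $\mathcal D$ obey three restrictions.

* **(i)** If $i\in S\setminus R$, then $\varphi(c_i)\ge1/(2k)$. Given $c_R$, this leaves at most $4k^2D(\varphi)/\alpha\le\kappa\gamma=n/q$ choices for $c_i$.
* **(ii)** If $ij\in E(H)$, $i\in S\setminus R$ and $j\notin S$, then $\varphi(c_i)-\varphi(c_j)\ge1/(2k)$. Given $c_R$, this leaves at most $4k^2D(\varphi)\le\kappa\theta=m/q$ choices for $(c_i,c_j)$.
* **(iii)** If $ij\in E(H)$, $i\in R$ and $j\notin S$, then $\varphi_{c_i}(c_j)\le\varphi(c_j)<1/2$. Given $c_i$, Lemma 5(a) leaves at most $4\theta p(c_i)$ choices for $c_j$.

**Step 2: the entropy of the anchor.** Let $X$ be uniform on $\mathcal D$, and let $h$ denote Shannon entropy with natural logarithms. For $i\in R$ put
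$$a_i=\mathbb E\log(1/p(X_i))\le\log\gamma.$$
Write $a(Y)=\sum_{i\in Y}a_i$, and similarly for other vectors.

Fix $Y\subseteq R$ and a value of $X_Y$. By (4), the numbers $p(c_{R\setminus Y})$ sum to at most $1$ over the possible values $c_R$ of $X_R$. Gibbs' inequality therefore gives
$$h(X_R\mid X_Y)\le a(R\setminus Y).\tag{5}$$
In particular, every $a_i\ge0$.

**Step 3: dividing this entropy among the anchor's vertices.** We use a standard polymatroid argument [10]. Choose $\xi\in\mathbb R^R$ that maximizes $\xi(R)$ subject to
$$0\le\xi_i\le a_i\quad(i\in R),\qquad \xi(Y)\le h(X_Y)\quad(Y\subseteq R).$$
Call $Y$ *tight* if $\xi(Y)=h(X_Y)$. The empty set is tight. By submodularity of entropy, a union of tight sets is tight, so there is a largest tight set $Y^*$.

Every $i\in R\setminus Y^*$ has $\xi_i=a_i$, since otherwise $\xi_i$ could be increased. By (5),
$$\xi(R)=h(X_{Y^*})+a(R\setminus Y^*)\ge h(X_R).$$
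Hence $\xi(R)=h(X_R)$.

**Step 4: a feasible point.** For $j\notin R$ put
$$\xi_j=h\big(X_j\mid X_R,\ (X_{j'})_{j'<j,\ j'\notin R}\big).$$
By the chain rule, $\xi([k])=\log|\mathcal D|$. Since conditioning reduces entropy,
$$
\xi(Y)\le h(X_Y)\ \text{ for all }Y,\qquad
\xi(Y)\le h(X_Y\mid X_R)\ \text{ if }Y\cap R=\emptyset .
$$
The first inequality gives $\xi_i\le\log n$ for all $i$, and $\xi_i+\xi_j\le\log m$ for all edges $ij$.

For $i\in S$ we have $\xi_i\le\log(n/q)$. This follows from (i) if $i\notin R$, and from $\xi_i\le a_i\le\log\gamma$ if $i\in R$.

Finally, let $ij$ be a crossing edge with $i\in S$. If $i\notin R$, then (ii) gives $\xi_i+\xi_j\le\log(m/q)$. If $i\in R$, then (iii) gives
$$
\xi_i+\xi_j\le a_i+h(X_j\mid X_i)\le a_i+\mathbb E\log(4\theta p(X_i))=\log(4\theta)\le\log(m/q).
$$
So $x_i=e^{\xi_i}$ is feasible for $L_S(q)$, and $\prod_ix_i=|\mathcal D|$. ∎

## 5. Concentration outside the anchor

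The next lemma lets us replace every weight outside the anchor by its mean.

**Lemma 7.** For all $R,B\subseteq[k]$ and every fixed $\mathcal D\subseteq\mathcal C_R$,
$$\mathbb E\Big|\sum_{c\in\mathcal D}\big(\ell_B(c)-\ell_{B\cap R}(c)\big)\Big|\le\delta t.$$

*Proof.* Put $J=B\setminus R$. For a value $y$ of $c_R$, let $\mathcal D_y=\{c\in\mathcal D:c_R=y\}$ and
$$U_y=\sum_{c\in\mathcal D_y}\ell_J(c).$$
Then $\mathbb EU_y=|\mathcal D_y|\le t(y)$. We claim that $\operatorname{Var}U_y\le\delta^2t(y)^2$. By (2) and the independence of the pools,
$$
\operatorname{Var}U_y\le\sum_{\emptyset\ne I\subseteq J}\Big(\frac{2m}r\Big)^{|I|}\Big\|\sum_{c\in\mathcal D_y}\bigotimes_{i\in I}e_{c_i}\Big\|^2.\tag{6}
$$

Fix $I$, substitute $e_v=\mu_v+b_v$, and expand. Consider the term that uses $b$ exactly in the positions $Y\subseteq I$. Up to the order of its factors, it is
$$
\sum_{z\in V^Y}\Big(\bigotimes_{i\in Y}b_{z_i}\Big)\otimes u_z,
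\qquad
u_z=\sum_{c\in\mathcal D_y,\ c_Y=z}\ \bigotimes_{i\in I\setminus Y}\mu_{c_i}.
$$
Let $n_z$ be the number of summands in $u_z$. By (3), $n_z\le t(y)p(z)$. Also $\sum_zn_z\le t(y)$. Lemma 5(b) gives $\|u_z\|\le n_z\theta^{-|I\setminus Y|/2}$.

Lemma 5(c) remains true for coefficients in a Hilbert space, by applying it to each coordinate in an orthonormal basis. Apply it once for each position in $Y$. The squared norm of our term is then at most
$$
\Big(\frac2\theta\Big)^{|Y|}\sum_z\frac{\|u_z\|^2}{p(z)}
\le\frac{2^{|Y|}}{\theta^{|I|}}\sum_z\frac{n_z^2}{p(z)}
\le\frac{2^{|Y|}}{\theta^{|I|}}\,t(y)^2 .
$$
Sum the norms over $Y\subseteq I$ and use $(1+\sqrt2)^2<6$. The squared norm in (6) is at most $(6/\theta)^{|I|}t(y)^2$. Since $12m/(r\theta)\le\delta^2/(2k)$,
$$
\operatorname{Var}U_y\le\Big[\Big(1+\frac{\delta^2}{2k}\Big)^k-1\Big]t(y)^2\le\delta^2t(y)^2 .
$$
This proves the claim.

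The sum in the lemma equals $\sum_y\ell_{B\cap R}(y)\,(U_y-\mathbb EU_y)$. The factor $\ell_{B\cap R}(y)$ is nonnegative, has mean $1$, and is independent of $U_y$. So the expected absolute value is at most $\sum_y\delta t(y)\le\delta t$. ∎

## 6. The algorithms: proof of Theorem 1

In each model we construct an unbiased estimator $Z$ with
$$\mathbb E|Z-t|=O(\delta)\max\{t,T\}.\tag{7}$$
Taking $\delta$ to be a small constant times $\varepsilon$, Markov's inequality gives the required accuracy.

### 6.1 Full neighborhood model

Set $q=2F(\delta T)$. By Lemma 4(a), $r=\delta^{-O(1)}F(T)$. Define the multilinear polynomial
$$
\Phi(z)=\sum_{B\text{ vertex cover of }H}\ \prod_{i\in B}z_i\prod_{i\notin B}(1-z_i)=\sum_B\beta_B\prod_{i\in B}z_i .
$$
For a triangle, $\Phi=z_1z_2+z_1z_3+z_2z_3-2z_1z_2z_3$. We need two properties.

* If $\beta_B\ne0$, then $B$ is a vertex cover, because supersets of covers are covers.
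* If $R$ is independent and $z_j=1$ for all $j\notin R$, then $\Phi(z)=1$. Indeed, only sets $B\supseteq[k]\setminus R$ contribute to the first sum. All of them are covers, and their terms add up to $\prod_{i\in R}(z_i+1-z_i)=1$.

**Algorithm.** Build the $k$ pools, querying the neighborhood of every visited vertex. Output
$$Z=\sum_B\beta_B\sum_{c\in\mathcal C}\ell_B(c).$$

No further queries are needed. If $\ell_B(c)\ne0$, every $c_i$ with $i\in B$ has been queried. Since $B$ is a vertex cover, the answers determine whether $c\in\mathcal C$. The estimator is unbiased because $\sum_B\beta_B=\Phi(\mathbf 1)=1$.

We bound the error separately on each $\mathcal C_R$. If $R$ is independent, the second property gives $\sum_B\beta_B\ell_{B\cap R}(c)=1$. The error on $\mathcal C_R$ is therefore
$$\sum_B\beta_B\sum_{c\in\mathcal C_R}\big(\ell_B(c)-\ell_{B\cap R}(c)\big).$$
By Lemma 7, its expected absolute value is $O(\delta t)$.

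If $R$ contains an edge, so does every $S\supseteq R$, and then $L_S(q)<\delta T$. Lemma 6 gives $|\mathcal C_R|\le2^k\delta T$. The expected absolute error on $\mathcal C_R$ is at most $(1+\sum_B|\beta_B|)\,|\mathcal C_R|=O(\delta T)$. This proves (7).

### 6.2 Standard model

Set
$$q=2\max\big\{F(\delta T),\ \min\{m,A/(\delta T)\}\big\}.$$
By Lemma 4(c) and the definition of $F$, we have $L_S(q)\le\delta T$ for *every* nonempty $S$. By Lemma 6, only $O(\delta T)$ copies have a nonempty anchor. Apply Lemma 7 with $R=\emptyset$ to the other copies. For every $B$ and every fixed $\mathcal D\subseteq\mathcal C$, we obtain
$$
\mathbb E\Big|\sum_{c\in\mathcal D}\ell_B(c)-|\mathcal D|\Big|=O(\delta)\max\{t,T\}.\tag{8}
$$
It remains to estimate such weighted sums with few queries.

A **plan** $\pi$ specifies a source for each position $i\in[k]$. The source is either pool $i$, or a *parent* $j<i$ with $ij\in E(H)$. There are $O(1)$ plans. Let $B(\pi)$ be the set of positions whose source is a pool.

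For a copy $c$, the *price* of pool $i$ is $m/w(c_i)$, and the price of parent $j$ is $d(c_j)$. The *canonical plan* of $c$ chooses a cheapest source at each position, with a fixed rule for ties. It can be computed from degrees. Let $x_i(c)$ be the price it pays at position $i$. We claim that
$$\prod_ix_i(c)\le A.\tag{9}$$
To see this, put $x_i'=\max\{1,x_i(c)\}$. Then $x_i'\le n$, since $m/w(c_i)\le n$. For an edge $ij$ with $j<i$, we have $x_j'\le m/d(c_j)$ and $x_i'\le d(c_j)$. So $x'$ is feasible for $A$.

**A trial of plan $\pi$.** Let $\Lambda_i$ be the length of pool $i$. Generate $c_1,\dots,c_k$ in order. As the plan prescribes, $c_i$ is either a uniform entry of pool $i$ or a uniform neighbor of its parent's vertex. If $c\in\mathcal C$ and its canonical plan is $\pi$, the trial scores
$$\prod_{i=1}^kx_i(c)\prod_{i\in B(\pi)}\frac{\Lambda_i}r .$$
Otherwise, or if a required neighbor does not exist, it scores $0$. A trial takes $O(1)$ queries and time. This remains true if $\mathcal C$ is the set of induced copies.

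**Algorithm.** Build the pools. For each plan $\pi$, let $Z_\pi$ be the average score of $s=\lceil A/(\delta^2T)\rceil$ trials, run independently given the pools. Output $Z=\sum_\pi Z_\pi$.

Let $\mathcal D_\pi$ be the set of copies with canonical plan $\pi$. Given the pools, the probability of generating a particular $c\in\mathcal D_\pi$, multiplied by its score, is
$$\prod_{i\in B(\pi)}\frac{\nu_i(c_i)}{\Lambda_i}\cdot\frac m{w(c_i)}\cdot\frac{\Lambda_i}r=\ell_{B(\pi)}(c).$$
So $Z_\pi$ has conditional mean $W_\pi=\sum_{c\in\mathcal D_\pi}\ell_{B(\pi)}(c)$. In particular, $Z$ is unbiased.

By (9), scores lie in $[0,U]$, where $U=A\prod_{i\in B(\pi)}(\Lambda_i/r)$ satisfies $\mathbb EU\le2^kA$. The conditional variance of $Z_\pi$ is at most $UW_\pi/s$. By Cauchy–Schwarz,
$$
\mathbb E|Z_\pi-W_\pi|\le\mathbb E\sqrt{UW_\pi/s}\le\sqrt{2^kAt/s}=O(\delta\sqrt{tT}).
$$
Together with (8) for each $\mathcal D_\pi$, this proves (7).

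The expected time and number of queries are $O(r+s)$. If $s>m$, we cache all answers, and answer a pair query by reading one endpoint's adjacency list into a hash table. Every vertex in a trial is either in a pool or non-isolated. So all trials together make only $O(m)$ new queries. Lemma 4(a) now gives the stated bounds. ∎

### 6.3 Two extensions

**Sampling.** Suppose $t\ge T$. In the standard algorithm, return the tuple of a trial chosen with probability proportional to its score, and fail if $Z=0$. Let $Z(c)$ be the contribution of $c$ to $Z$, so that $\mathbb EZ(c)=1$. The $\ell_1$ distance of the output from the uniform distribution on $\mathcal C$ is
$$
\Pr[Z=0]+\sum_c\Big|\mathbb E\Big[\mathbf 1_{Z>0}\,Z(c)\Big(\frac1Z-\frac1t\Big)\Big]\Big|\le\frac{\mathbb E|Z-t|}t=O(\delta).
$$
So the same cost suffices to sample a copy within total variation distance $\varepsilon$ of uniform.

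**Unknown parameters.** Suppose $t\ge1$ and $\varepsilon\le1/4$. Try $T=A,A/2,A/4,\dots$, taking the median of $O(\log\log n)$ runs each time, and stop when the median is at least $T$. With high constant probability, the first $O(\log n)$ medians are all accurate. The search then stops with $t/4\le T\le2t$ and error at most $2\varepsilon t$. This gives the bounds of Theorem 1 at $T=t$, up to a polylogarithmic factor.

If $m$ is unknown, a constant-factor estimate costs an additional $O^*(n/\sqrt m)$ queries [12]. This cost is absorbed when $T\le m^{k/2}$, because $S=[k]$ and $x_i=\sqrt m$ show that $F(T)\ge n/\sqrt m$.

## 7. Lower bounds: proof of Theorem 2

We use the standard fact that distinguishing the zero vector in $\{0,1\}^q$ from vectors with exactly one $1$ takes $\Omega(q)$ randomized bit queries.

We also use an observation about cores. Suppose $H$ is a core and the coloring of $G$ is a homomorphism $G\to H$. Composing an embedding $H\to G$ with the coloring gives an automorphism of $H$. Hence the subgraphs isomorphic to $H$ are exactly the colored copies, and they are all induced.

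### 7.1 The bound $\Omega(F(T))$

Let $q=\lfloor F(T)\rfloor$. Choose $S$ containing an edge, and $x$ feasible for $L_S(q)$ with $\prod_ix_i\ge T$. Put $X_i=\lceil x_i\rceil\le2x_i$. Given $z\in\{0,1\}^q$ with at most one $1$, build the following graph.

* For $i\notin S$, create $X_i$ vertices of color $i$.
* Create $q$ *sections*. Each has $X_i$ vertices of color $i$ for every $i\in S$.
* For each edge $ij$ of $H$ not contained in $S$, join all vertices of color $i$ to all vertices of color $j$.
* For each edge $ij$ contained in $S$, join colors $i$ and $j$ completely inside section $a$ if $z_a=1$.

There are at most $2kn$ vertices. By the constraints on $x$, each edge of $H$ contributes at most $4m$ edges.

If $z=0$ there is no colored copy, since $S$ contains an edge. Otherwise there are $\prod_iX_i\ge T$ colored copies.

The neighborhood of a vertex in section $a$ depends only on $z_a$, and all other neighborhoods are fixed. So a query in either model can be answered with at most one bit of $z$, and $\Omega(q)$ queries are necessary. The coloring is a homomorphism to $H$, so the statement for cores follows as well.

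### 7.2 The bound $\Omega(\min\{m,A/T\})$ in the standard model

Let $x$ attain $A$. Some edge $ij$ satisfies $x_ix_j=m$. Otherwise optimality would force all coordinates to equal $n$, giving $n^2<m$.

Create a block $V_l$ of $\lceil x_l\rceil$ vertices of each color $l\in[k]$. Join the blocks completely along every edge of $H$ except $ij$. Give each $u\in V_i\cup V_j$ a decoy $u'$ of color $0$.

Each pair $(u,v)\in V_i\times V_j$ is either *off* or *on*.

* If it is off, add the edges $uv'$ and $u'v$.
* If it is on, add the edges $uv$ and $u'v'$.

Reserve a fixed position for this pair in each of the four adjacency lists. Degrees are then fixed, and each standard query depends on the state of at most one pair. The graph has $O(n)$ vertices and $O(m)$ edges.

If all pairs are off, there is no colored copy. Each pair that is on creates at least $\prod_{l\ne i,j}x_l=A/m$ copies.

Let $g=\lceil Tm/A\rceil\le m$. There are at least $m$ pairs, so we can choose
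$$\lfloor m/g\rfloor\ge\tfrac14\min\{m,A/T\}$$
disjoint groups of $g$ pairs. Let one bit control each group, and leave the remaining pairs off. Turning one group on creates at least $T$ copies. This proves the bound for colored copies.

A connected core with $k\ge3$ has minimum degree at least $2$, since a leaf could be mapped to another neighbor of its neighbor. For such $H$, give $u'$ the color of $u$ instead. The coloring is now a homomorphism to $H$. A decoy has neighbors of only one color, so it lies in no colored copy. The observation about cores completes the proof. ∎

The promise $t\ge T$ does not make the problem easier. In each construction all positive instances have the same count $t_0\ge T$. Adding a fixed disjoint positive instance turns the task into distinguishing $t_0$ from $2t_0$ copies, which any $(1\pm1/4)$-approximation does.

## 8. Explicit cases: proof of Corollary 3

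**(a)** Uniform weights on the regular spanning subgraph give a fractional perfect matching of $H$. This matching has positive weight across every nontrivial cut. For any fractional perfect matching $\omega$,
$$\prod_ix_i=\prod_{ij\in E(H)}(x_ix_j)^{\omega_{ij}}.$$
It follows that $A=m^{k/2}$ and $L_{[k]}(q)=\min\{n/q,\sqrt m\}^k$.

Now let $\emptyset\ne S\ne[k]$. Some extreme point of the fractional perfect matching polytope has positive crossing weight. Every extreme point consists of vertex-disjoint edges of weight $1$ and odd cycles with edge weights $1/2$ [17, Chapter 30]. A cycle crosses a cut an even number of times, so this crossing weight is at least $1$.

Hence $L_S(q)\le m^{k/2}/q$. Also $L_S(q)=0$ for $q>m$. Therefore
$$
n/T^{1/k}\le F(T)\le\max\big\{n/T^{1/k},\ \min\{m,m^{k/2}/T\}\big\},
$$
and Theorems 1 and 2 apply.

**(b)** As in (a), the set $S=[k]$ contributes $n/T^{1/k}$ to $F(T)$. Let $2\le s=|S|<k$. Feasibility requires $q\le\min\{n,m\}$, which we assume. Put
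$$u=m/q,\qquad g=\min\{n/q,\sqrt m\},\qquad b=\min\{u,\sqrt m\}.$$
Then $u\le b^2$. By symmetry of the logarithmic program, we may take one value $x$ on $S$ and one value $y$ outside $S$. These satisfy $x\le g$ and $xy\le u$.

If $s\ge k/2$, then
$$x^sy^{k-s}\le u^{k-s}g^{2s-k}\le\max\{g^k,u^{k/2}\}\le\max\{g^k,u^2b^{k-4}\}.$$
If $s<k/2$, then $y\le b$, and so
$$x^sy^{k-s}\le u^sb^{k-2s}\le u^2b^{k-4}.$$
We have $g^k=L_{[k]}(q)$. The value $u^2b^{k-4}$ is attained by $s=2$, $y=b$ and $x=u/b=\max\{1,\sqrt m/q\}$. Finally,
$$u^2b^{k-4}=\min\{(m/q)^{k-2},\ m^{k/2}/q^2\}.$$
Requiring this to be at least $T$, with $q\le n$, gives the second term in the formula. Cliques are cores, so Theorem 2 applies.

**(c)** Write the path as $1,2,3,4$. With $m=n$ we have $A=n^2$. If $S$ contains $\{1,2\}$ or $\{3,4\}$, then $L_S(q)\le n^3/q^2$. The only other set containing an edge is $\{2,3\}$, for which $L_S(q)\le n^2/q^2$. So $F(T)\le n^{3/2}/\sqrt T$.

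Equality is attained by $S=\{3,4\}$ and $x=(n,1,\sqrt{T/n},\sqrt{T/n})$. Also $A/T\le F(T)$, because $T\ge n$. Theorem 1 gives the upper bound in both models.

For this $S$ and $x$, the graph of Section 7.1 with $z=0$ is a star together with isolated vertices. It contains no four-vertex path at all, so the lower bound holds for ordinary copies. ∎
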